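# Optimal inference for case-control studies with prevalent cases, without a survival model

Claude

*Autonomous unpublished manuscript*

## Abstract

Prevalent cases are survivors, and including them in a case-control study biases the odds ratios for disease incidence. The available corrections rest on a model for survival after diagnosis. We determine what can be achieved when survival depends on time and covariates in an unspecified way and the trend in incidence is unknown. For every configuration of backward times and follow-up lengths, we identify an effective number of incident cases that gives the finite-sample minimax risk up to constants. This risk is attained by adding weighted Schoenfeld residuals to a weighted mean of the cases' covariates; no survival curve is estimated. If hazards are only assumed bounded, $n$ prevalent cases on their own are worth about $n^{2/3}$ incident cases without follow-up, and about $n/\log n$ with follow-up of any fixed length, or even until death. They contribute at first order once incident cases are followed too. We derive the semi-parametric efficiency bound, give an integral criterion for prevalent cases to improve it, and construct an estimator that attains it without smoothness assumptions. We also show that the value of a prevalent case grows as the square root of a short follow-up time, and that prevalent cases can be more informative than incident cases even when no survival model is used.

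*Keywords: Exponential tilting model, left truncation, minimax risk, Neyman bias, semi-parametric efficiency, survival bias.*

## 1 Introduction

A case-control study is meant to compare the exposures of newly diagnosed (incident) cases with those of controls. When the disease is rare, it is tempting to add prevalent cases, who were diagnosed earlier and are still alive. Their exposures reflect survival as well as incidence, and the resulting distortion has been known since Neyman (1955). Biobanks have made the problem more pressing, because half of their cases can be prevalent (Zucker and Gorfine, 2026).

The corrections proposed for case-control studies model survival after diagnosis. Begg and Gray (1987) used an accelerated failure time model. Maziarz et al. (2018) combined controls, incident cases and prevalent cases in one likelihood, assuming stationary incidence and a parametric survival distribution. They named that distribution as a limitation, and left open why prevalent cases sometimes outperformed incident ones in their simulations. Mandal et al. (2021) replaced it by a Cox model fitted to follow-up data. In all these methods part of the precision comes from the cases and part from the model. An investigator needs to know how much the prevalent cases themselves contribute, which data must be collected to obtain that contribution, and how to extract it.

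We answer these questions with neither a survival model nor stationary incidence. Our starting point is that the mean exposure of survivors drifts with time since diagnosis, at a rate equal to minus the covariance between exposure and hazard. Observed deaths estimate this drift directly, however many covariates there are (Section 2). In Section 3 we weight these estimates optimally and prove matching upper and lower risk bounds for every design. In Section 4 we derive the efficiency bound and an estimator that attains it. Section 5 compares the value of prevalent and incident cases, and Section 6 discusses related work and limitations. The proofs are in the appendices.

## 2 Semi-parametric model with unspecified survival

### 2.1 Background: exponential tilting model

Let $X\in[-1,1]^d$ be a vector of covariates, with distribution $F_0$ among controls and $F_1$ among incident cases. The logistic model for incidence is equivalent to
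$$dF_1(x)=\exp(\alpha+\beta'x)\,dF_0(x),\tag{1}$$
where $F_0$ is unspecified and $\beta$ is the log odds ratio (Prentice and Pyke, 1979; Qin, 1998). We observe independent controls $X^0_1,\dots,X^0_{n_0}$ from $F_0$.

Write $Fk=\int k\,dF$. Let $\hat F_\theta$ be the distribution that gives control $i$ mass proportional to $\exp(\theta'X_i^0)$. Since $\hat F_\beta$ estimates $F_1$, we can recover $\beta$ from an estimate of the mean $F_1X$.

### 2.2 Data and model for the cases

Let $T$ be the time from diagnosis to death, with hazard $\lambda(t\mid x)$ and survival function $S(t\mid x)$. Case $j=1,\dots,n$ is sampled at time $a_j$ after diagnosis, its *backward time*, and is then followed for a planned time $\tau_j\ge0$. Incident cases have $a_j=0$. We observe $X_j$, and we observe $T_j$ if $T_j\le a_j+\tau_j$. The pairs $(a_j,\tau_j)$ form the *design*. The cross-sectional study of Maziarz et al. (2018) has all $\tau_j=0$.

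We choose the time unit so that all $a_j\le1$, and assume throughout:

**(C1)** Given the design, the pairs $(X_j,T_j)$ are independent of each other and of the controls. The pair $(X_j,T_j)$ has the law of $(X,T)$ given $T>a_j$, where $X\sim F_1$. The hazard is measurable and bounded on $[0,1]\times[-1,1]^d$.

Condition (C1) holds if the law of $(X,T)$ does not depend on the date of diagnosis, and if sampling and follow-up of living patients do not depend on $(X,T)$ given that date. The number of diagnoses may vary arbitrarily over calendar time.

Our estimators ignore deaths after $t=1$, and our lower bounds never perturb the hazard there. It is therefore immaterial whether such deaths are recorded. Unlabelled integrals are over $[0,1]$.

### 2.3 An identity for the survival bias

The covariates of patients who survive to time $t$ have distribution
$$dG_t(x)=\frac{S(t\mid x)\,dF_1(x)}{\int S(t\mid\cdot)\,dF_1},\qquad G_0=F_1.\tag{2}$$
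For a bounded function $k$, put $\gamma_t(k)=\operatorname{cov}_{G_t}\{k(X),\lambda(t\mid X)\}$.

Let $R_j(t)=1\{a_j<t\le\min(T_j,a_j+\tau_j)\}$ and $R=\sum_jR_j$. Let $N_j(t)$ count the observed death of case $j$. Then $M_j(t)=N_j(t)-\int_0^tR_j\lambda(\cdot\mid X_j)$ are orthogonal martingales, in the filtration that includes the design and covariates at time zero. With $\bar k(t)$ the mean of $k(X_j)$ over the risk set, define the scaled Schoenfeld residual
$$e_j(t;k)=\frac{k(X_j)-\bar k(t)}{R(t)-1}\quad\text{if }R(t)\ge2,\qquad e_j(t;k)=0\quad\text{otherwise}.$$

**Lemma 1.** *For $a\in[0,1]$,*
$$F_1k=G_ak+\int_0^a\gamma_t(k)\,dt.\tag{3}$$
*Given the design and the labels of the cases at risk at $t$, their covariates are independent draws from $G_t$. Moreover,*
$$\sum_je_j(t;k)\,dN_j(t)=\sum_je_j(t;k)\,dM_j(t)+\hat\gamma_t(k)\,dt,\tag{4}$$
*where $\hat\gamma_t(k)$ is the unbiased sample covariance of $k(X)$ and $\lambda(t\mid X)$ in the risk set, and is zero if $R(t)<2$.*

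*Proof.* By (2), $G_tk$ is absolutely continuous in $t$ with derivative $-\gamma_t(k)$, which gives (3). For $a_j<t\le a_j+\tau_j$, case $j$ is at risk exactly when $T_j\ge t$, which gives the second claim. Finally, $\sum_jR_j(t)e_j(t;k)\lambda(t\mid X_j)=\hat\gamma_t(k)$. ∎

The survival bias in (3) can thus be estimated from (4), which does not require us to know $\lambda$.

## 3 Minimax inference for an arbitrary design

### 3.1 The effective number of incident cases

Let $\|\cdot\|_0$ be the supremum norm on $[0,1]$, and let $\|\cdot\|_s$ be the usual Hölder norm of order $s>0$, which includes the supremum norm. Fix $s\ge0$, $B,L>0$ and $\sigma\in(0,1)$, and consider all models satisfying:

**(C2)** $|\beta|\le B$, the eigenvalues of $\operatorname{cov}_{F_0}(X)$ are at least $\sigma$, and $\|\lambda(\cdot\mid x)\|_s\le L$ for every $x$.

No continuity in $x$ is required. For $s=0$ the hazard need only be bounded. In this section, $c$ and $C$ denote positive constants that depend only on $(d,B,\sigma,L,s)$.

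Let $K(t)=\#\{j:a_j<t\le a_j+\tau_j\}$ be the number of cases scheduled to be under observation at time $t$. For absolutely continuous $U$, define
$$\mathcal E(U)=\sum_{j=1}^nU(a_j)^2+\int K(t)U'(t)^2dt+\|U'\|_s^2,\qquad n_{\rm eff}=\inf_{U(0)=1}\mathcal E(U).\tag{5}$$
We call $n_{\rm eff}$ the *effective number of incident cases*. It depends only on the design and $s$, and it equals $n$ when all cases are incident.

Our estimator uses weights $w_1,\dots,w_n$ that sum to one, and a function $r$ that vanishes where $K=0$. They are chosen to minimize the convex criterion
$$\mathcal V(w,r)=\sum_jw_j^2+\int\frac{r^2}{K}+\Delta(w,r)^2,\tag{6}$$
where $0/0=0$ and
$$\Delta(w,r)=\sup_{\|U'\|_s\le1}\Big|U(0)-\sum_jw_jU(a_j)+\int rU'\Big|.$$
With $e_j(t;X)$ the vector of residuals for the coordinates of $X$, put
$$\hat\mu=\sum_jw_jX_j+\sum_j\int r(t)e_j(t;X)\,dN_j(t),\qquad \hat\beta\in\arg\max_{|\theta|\le B}\Big\{\theta'\hat\mu-\log\sum_ie^{\theta'X_i^0}\Big\}.\tag{7}$$

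**Theorem 1.** *For all $n_0,n\ge1$ and every design:*

1. *the minimum of (6) is attained and equals $1/n_{\rm eff}$;*
2. *under (C2), $E|\hat\beta-\beta|^2\le C(1/n_0+1/n_{\rm eff})$;*
3. *every estimator has worst-case mean squared error over (C2) at least $c(1/n_0+1/n_{\rm eff})$. Every confidence set with coverage at least 95% throughout (C2) has worst-case expected diameter at least $c(1/n_0+1/n_{\rm eff})^{1/2}$.*

The proof is in Appendix 1. By Result (2) and Markov's inequality, a ball around $\hat\beta$ is a confidence set whose diameter has the optimal order.

### 3.2 Rates for studies with incident and prevalent cases

Suppose there are $n_1\ge0$ incident cases and $n_2\ge1$ prevalent cases, all followed for a time $\tau\in[0,1]$. The value $\tau=1$ also covers follow-up until death. Let the backward times of the prevalent cases be independent, with an unknown density $f$ satisfying $1/C_f\le f\le C_f$. We take $C_f\ge e^L$, which admits the density produced by stationary incidence.

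**Corollary 1.** *The minimax mean squared error over (C2) and these densities is of order $1/n_0+1/n_*$, where*
$$n_*=n_1+n_2^{\frac{2s+2}{2s+3}}+\frac{n_2}{\tau^{-1/2}+\log\{1+n_2/(1+n_1)\}},\tag{8}$$
*and the last term is zero if $\tau=0$. The constants depend also on $C_f$, but not on $(n_0,n_1,n_2,\tau)$. The estimator (7) attains this order. The lower bound remains valid if incidence is known to be stationary.*

The proof is in Appendix 2. For $s=0$, formula (8) gives the following orders.

| Design | Effective number of incident cases |
|---|---|
| No follow-up | $n_1+n_2^{2/3}$ |
| Prevalent cases only, $n_2^{-2/3}\le\tau\le(\log n_2)^{-2}$ | $n_2\sqrt\tau$ |
| Prevalent cases only, fixed $\tau>0$ | $n_2/\log n_2$ |
| Fixed $\tau>0$ and $1\le n_1\le n_2/2$ | $n_2/\log(n_2/n_1)$ |

The logarithm appears because few prevalent cases are observed shortly after diagnosis, and no finite degree of smoothness removes it. For fixed $\tau>0$ the order of $n_*$ does not depend on $s$, so the estimator with $s=0$ is rate-optimal for every $s$.

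## 4 Semi-parametric efficiency

### 4.1 The information bound

We now turn from rates to exact asymptotic variances, under (C1) and:

**(C3)** The design points $(A_j,\tau_j)$ are independent draws from an unknown law $Q$. Also, $n_0=\lfloor\rho n\rfloor$ for a fixed $\rho>0$, and $\operatorname{cov}_{F_0}(X)$ is nonsingular.

Let $\pi=Q(A=0)$ be the fraction of incident cases and $y(t)=P\{R_j(t)=1\}$. As a benchmark, define the matrix $\mathcal J(\kappa)$ by
$$v'\mathcal J(\kappa)v=\inf_b\big\{\rho\operatorname{var}_{F_0}(b)+\kappa\operatorname{var}_{F_1}(v'X+b)\big\},$$
where $b$ ranges over bounded functions of $x$. Then $n\mathcal J(\kappa)$ is the efficient information of an ordinary study with $\rho n$ controls and $\kappa n$ incident cases, which logistic regression attains (Breslow et al., 2000).

**Theorem 2.** *Under (C1) and (C3), the efficient information for $\beta$ is $n\mathcal I$, where*
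$$v'\mathcal Iv=\inf_{b,u}\Big[\rho\operatorname{var}_{F_0}(b)+E\operatorname{var}_{G_A}\{V(A,\cdot)\}+\int y(t)\,G_t\{u(t,\cdot)^2\lambda(t\mid\cdot)\}\,dt\Big].\tag{9}$$
*Here $b$ and $u$ are bounded and $V(t,x)=v'x+b(x)-\int_0^tu(t',x)\lambda(t'\mid x)\,dt'$. Furthermore:*

1. *if $\lambda$ is bounded away from zero and $\int_0^\epsilon dt/y(t)=\infty$ for every $\epsilon>0$, then $\mathcal I=\mathcal J(\pi)$;*
2. *if $\int_0^\epsilon dt/y(t)<\infty$ and $Q(0<A\le\epsilon)>0$ for some $\epsilon$, then $\mathcal I-\mathcal J(\pi)$ is positive definite;*
3. *if $\lambda(t\mid x)=\lambda(t)$ is bounded away from zero, then $\mathcal I=\mathcal J(\kappa)$, where, with $\varphi$ ranging over Lipschitz functions,*
$$\kappa=\inf_{\varphi(0)=1}\Big\{E\varphi(A)^2+\int\frac{y(t)\varphi'(t)^2}{\lambda(t)}\,dt\Big\}\le1.\tag{10}$$

The proof is in Appendix 3. In Result (1) the prevalent cases are worthless at first order. This happens when nobody is followed, even if incidence is known to be stationary. The first-order gains from prevalent cases in a cross-sectional study are therefore due entirely to the survival model.

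Result (1) also applies when the prevalent cases, with a bounded density of backward times, are followed until death but the incident cases are not followed, since then $y(t)\le Ct$. In contrast, following the incident cases for any positive time makes $\int_0^\epsilon dt/y$ finite for small $\epsilon$. Thus follow-up of incident cases, which by itself says nothing about $\beta$, is what makes the prevalent cases informative.

### 4.2 An efficient estimator

For functions $q(t,x)$ and $z(t,x)$ bounded by one, let
$$\chi_n(t,x)=\frac1n\sum_jq(A_j,x)1(A_j\ge t)+\int_t^1z(t',x)\,dt',$$
$$g(\theta)=\frac1n\sum_jq(A_j,X_j)+\int\bar z(t)\,dt+\sum_j\int e_j\{t;\chi_n(t,\cdot)\}\,dN_j(t)-\hat F_\theta\chi_n(0,\cdot).\tag{11}$$
Here $\bar z(t)$ is the mean of $z(t,X_j)$ over the risk set, and is zero if that set is empty. By Lemma 1, the first three terms estimate $F_1\chi_n(0,\cdot)$ without bias given the design, apart from times at which $R(t)<2$. This holds for every survival distribution.

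We combine these estimating functions as follows.

1. List all pairs $(q,z)$ in which one entry is a monomial in $(t,x)$ and the other is zero. Stack the first $p_n=\lfloor\log n\rfloor$ functions (11) into a vector $\mathbf g(\theta)$.
2. Let $\tilde\beta$ be the logistic regression estimator from the controls and incident cases, and put $\hat\Gamma=-\partial\mathbf g(\tilde\beta)/\partial\theta'$.
3. With $m=\lfloor\sqrt n\rfloor$, form $m$ disjoint blocks of $m$ cases and $\lfloor\rho m\rfloor$ controls. Compute $\mathbf g$ within each block, obtaining $\mathbf g^{(1)},\dots,\mathbf g^{(m)}$, and put $\hat\Sigma=\sum_i\mathbf g^{(i)}(\tilde\beta)\mathbf g^{(i)}(\tilde\beta)'$.
4. With $\hat W=(\hat\Sigma+\mathrm{Id}/\log n)^{-1}$ and $\hat{\mathcal I}=\hat\Gamma'\hat W\hat\Gamma$, put
$$\hat\beta_{\rm eff}=\tilde\beta+\hat{\mathcal I}^{-1}\hat\Gamma'\hat W\mathbf g(\tilde\beta).\tag{12}$$

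**Theorem 3.** *Assume (C1), (C3) and $\inf_{0<t\le1}y(t)>0$. Then $\mathcal I$ is nonsingular, $\hat\beta_{\rm eff}$ is regular,*
$$\sqrt n(\hat\beta_{\rm eff}-\beta)\to N(0,\mathcal I^{-1})$$
*in distribution, and $\hat{\mathcal I}\to\mathcal I$ in probability.*

The proof is in Appendix 4. The condition on $y$ holds if $\pi>0$, all cases are followed for at least a fixed positive time, and the prevalent backward times have a density bounded away from zero. The hazard may be any bounded measurable function, and the covariates may be discrete, continuous or mixed.

## 5 Efficiency of prevalent versus incident cases

By (10), replacing incident cases with prevalent ones cannot increase the information when survival does not depend on $X$. The next result quantifies the loss under short follow-up. It also shows that the comparison can be reversed when survival does depend on $X$.

**Proposition 1.**

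1. *Let $\lambda(t\mid x)\equiv\lambda_0>0$ and $\pi\in(0,1)$, and let all cases be followed for time $\tau$. Suppose the prevalent backward times have a bounded density $f$ that is continuous and positive at zero. Then, as $\tau\to0$,*
$$\kappa=\pi+(1-\pi)f(0)(\tau/\lambda_0)^{1/2}\{1+o(1)\}.$$
2. *Let $X\in\{0,1\}$, $F_0\{1\}=1/2$, $F_1\{1\}=\eta$, $\lambda(t\mid0)=L$ and $\lambda(t\mid1)=\eta$. Fix $Q$ with $\inf_{0<t\le1}Q(A<t\le A+\tau)>0$. Then $\mathcal I/\mathcal J(1)\to E\,e^{LA}$ as $\eta\to0$.*

The proof is in Appendix 3. Under stationary incidence, $f(0)=\lambda_0/(1-e^{-\lambda_0})$. If most patients die by time 1, Result (1) values a prevalent case at about $(\lambda_0\tau)^{1/2}$ incident cases. This is roughly the square root of its probability of dying during follow-up.

In Result (2) the exposure lowers both incidence and mortality, so survival enriches the sample with the scarce exposed cases. The gain over a study of incident cases alone can be arbitrarily large. Maziarz et al. (2018) observed gains in the same circumstances, namely when the effects on incidence and on mortality have the same sign. The phenomenon is therefore not an artifact of their parametric model.

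## 6 Discussion

Survival bias can be removed from a case-control study without a survival model and without stationary incidence. Formula (5) gives the order of the best precision in any design, and (9) gives the exact information. For planning, the main lesson is to obtain some follow-up, and to obtain it for incident as well as prevalent cases. The bound on $\hat\mu$ in Appendix 1 holds for any bounded function of $X$, so the correction can also be used outside the logistic model.

Several authors have studied neighbouring problems. Chan and Wang (2012) estimated the covariate distribution of an incident population from a prevalent sample with follow-up. Wang et al. (2024) and Morenz et al. (2024) gave doubly robust and debiased estimators under covariate-dependent truncation. Their models are larger than (C1), and their root-$n$ theory needs sufficiently accurate estimates of conditional survival and truncation distributions. In biobanks, Keret and Gorfine (2023) used prevalent cases under Cox models for all transitions, and Zucker and Gorfine (2026) estimated the marginal cumulative incidence nonparametrically. Without follow-up, one meets the problem of estimating a monotone density at its boundary, familiar from current duration data (Keiding et al., 2012). To our knowledge, neither the minimax risk for general designs nor the bound (9) and its attainment were previously known.

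Some of our tools are classical. Equation (3) is the covariance identity of Price (1970), and the residuals are those of Schoenfeld (1982). The duality between (5) and (6) follows the theory of linear functionals of Donoho and Liu (1991) and Donoho (1994). The integral in Theorem 2 is the counterpart of the condition of Woodroofe (1985) for the product-limit estimator under truncation. Reaching an efficiency bound with a growing set of moments is an idea of Chamberlain (1987).

The main limitation is (C1). It excludes changes in treatment that alter survival across the dates of diagnosis under study, and loss to follow-up that depends on covariates. The constants in Theorem 1 are not sharp. Theorem 3 is asymptotic, and we have not studied the estimator (12) numerically.

## Appendix 1

### Proof of Theorem 1 Result (1)

If $U(0)=1$, then $1\le|U(a_1)|+\|U'\|_s$. Hence $n_{\rm eff}\ge1/2$. The Cauchy–Schwarz inequality also gives
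$$1\le\Big|\sum_jw_jU(a_j)\Big|+\Big|\int rU'\Big|+\Delta(w,r)\|U'\|_s\le\{\mathcal V(w,r)\,\mathcal E(U)\}^{1/2},$$
so $\mathcal V\ge1/n_{\rm eff}$.

For the converse, let $H_s$ be the space normed by $\|\cdot\|_s$. The map $U\mapsto((U(a_j))_j,K^{1/2}U',U')$ is injective into the $\ell_2$-sum $\mathbb R^n\oplus L_2\oplus H_s$, and the image of $U$ has squared norm $\mathcal E(U)$. On the range of this map, the functional $U(0)$ has norm $n_{\rm eff}^{-1/2}$. By the Hahn–Banach theorem there are $w\in\mathbb R^n$, $r_0\in L_2$ and $\Lambda\in H_s^*$ with
$$U(0)=\sum_jw_jU(a_j)+\int r_0K^{1/2}U'+\Lambda(U'),\qquad|w|^2+\|r_0\|_{L_2}^2+\|\Lambda\|^2=1/n_{\rm eff}.$$
Taking $U\equiv1$ shows that $\sum_jw_j=1$. With $r=-K^{1/2}r_0$ we have $\Delta(w,r)\le\|\Lambda\|$, so $\mathcal V(w,r)\le1/n_{\rm eff}$. The minimizer is unique by strict convexity. ∎

### Proof of Theorem 1 Result (2)

Put $\mu(t)=G_tX$, so that $\mu'(t)=-\gamma_t(X)$. Hölder norms are controlled under products, averaging over $x$ and composition with smooth functions, and the denominator in (2) is at least $e^{-L}$. Hence each coordinate of $\mu'$ has $\|\cdot\|_s$-norm at most $C$. By (4),
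$$\begin{aligned}\hat\mu-\mu(0)={}&\sum_jw_j\{X_j-\mu(a_j)\}+\sum_j\int r\,e_j(t;X)\,dM_j\\&+\int r\{\hat\gamma_t(X)-\gamma_t(X)\}\,dt+\Big\{\sum_jw_j\mu(a_j)-\int r\mu'-\mu(0)\Big\}.\end{aligned}\tag{13}$$
The first term is a sum of independent centred variables, with second moment at most $C\sum_jw_j^2$. The last term has length at most $C\Delta(w,r)$.

For the middle terms, note that $R(t)$ is a sum of $K(t)$ independent Bernoulli variables, each with success probability at least $e^{-L}$. A binomial variable $Z$ with parameters $(k,p)$ satisfies
$$E(1+Z)^{-1}\le\{(k+1)p\}^{-1}.\tag{14}$$
Thus $E\{1+R(t)\}^{-1}\le C/K(t)$. Since $\sum_jR_j|e_j|^2\le C/(1+R)$, the martingale isometry bounds the second moment of the second term by $C\int r^2/K$.

By Lemma 1, the conditional mean squared error of $\hat\gamma_t(X)$ given the risk set is at most $C/\{1+R(t)\}$. This includes the case $R(t)<2$. By Minkowski's inequality, the third term has $L_2$-norm at most $C\int|r|K^{-1/2}\le C(\int r^2/K)^{1/2}$. Altogether,
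$$E|\hat\mu-F_1X|^2\le C\,\mathcal V(w,r)=C/n_{\rm eff}.$$

By Chebyshev's inequality, the empirical covariance matrix of the controls has all eigenvalues at least $\sigma/2$, except with probability $C/n_0$. On this event the objective in (7) is strongly concave on $|\theta|\le B$, with modulus $c$, because the tilting weights are bounded above and below. Its gradient at $\beta$ is $\hat\mu-\hat F_\beta X$, so $|\hat\beta-\beta|\le C|\hat\mu-\hat F_\beta X|$. Off the event, $|\hat\beta-\beta|\le2B$.

Finally, $\hat F_\beta X-F_1X$ is a mean of bounded centred variables divided by a quantity bounded away from zero. Its second moment is at most $C/n_0$, which completes the proof. ∎

### Proof of Theorem 1 Result (3)

Suppose two models have Kullback–Leibler divergence at most $1/2$, and their values of $\beta$ are at least $\delta$ apart. By Pinsker's inequality their total variation distance is at most $1/2$. Every estimator then has mean squared error at least $c\delta^2$ under one of them. A 95% confidence set contains both values with probability at least $0.4$ under either. It therefore suffices to construct two such pairs.

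In the base model, $F_0=F_1$ is uniform on $\{-1,1\}^d$, $\beta=0$ and $\lambda\equiv L/2$. Let $\epsilon>0$ be a sufficiently small constant.

For the first alternative, keep $F_1$ and $\lambda$, and take $dF_0\propto e^{-\delta x_1}dF_1$ with $\delta=\epsilon/\sqrt{n_0}$. Then $\beta=(\delta,0,\dots,0)'$, (C2) holds, and the divergence is at most $C\epsilon^2$.

For the second, choose $U$ with $U(0)=1$ and $\mathcal E(U)\le2n_{\rm eff}$, and put $\delta=\epsilon\,\mathcal E(U)^{-1/2}$. Keep $F_0$ uniform, and for $t\le1$ set
$$dF_1=(1+\delta x_1)\,dF_0,\qquad S(t\mid x)=e^{-Lt/2}\,\frac{1+\delta x_1U(t)}{1+\delta x_1}.\tag{15}$$
Then (1) holds with $\beta=(\operatorname{artanh}\delta,0,\dots,0)'$, and
$$dG_t=\{1+\delta x_1U(t)\}\,dF_0,\qquad\lambda(t\mid x)=\frac L2-\frac{\delta x_1U'(t)}{1+\delta x_1U(t)}.$$
We have $\delta\le\sqrt2\,\epsilon$ and $\delta\|U'\|_s\le\epsilon$. Hence $\|\lambda(\cdot\mid x)-L/2\|_s\le C\epsilon$, so $\lambda$ is a valid hazard and (C2) holds.

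The controls have the same law in the two models. The covariate of case $j$ contributes at most $\delta^2U(a_j)^2$ to the divergence from the base model. With $\lambda_0=L/2$, its follow-up contributes
$$E\int R_j\{\lambda\log(\lambda/\lambda_0)-\lambda+\lambda_0\}\,dt\le E\int R_j\frac{(\lambda-\lambda_0)^2}{\lambda_0}\,dt.$$
Summing over $j$ bounds the divergence by $C\delta^2\mathcal E(U)=C\epsilon^2$. ∎

## Appendix 2

Write $\nu=(2s+2)/(2s+3)$ and $\ell=\log\{1+n_2/(1+n_1)\}$.

### Proof of Corollary 1: upper bound

Apply Theorem 1 conditionally on the design. It suffices to bound $E(1/n_{\rm eff})$ by a constant times the reciprocal of each nonzero term of (8). Clearly $n_{\rm eff}\ge n_1$. Below, $U$ is any function with $U(0)=1$.

For the second term, let $h=n_2^{-1/(2s+3)}$, so that $n_2h=h^{-2s-2}=n_2^\nu$. Put $k=\lceil s\rceil$ and divide $[0,h]$ into $2k+1$ equal intervals. By Chernoff's bound, each contains at least $cn_2h$ backward times, except with probability $C/(n_2h)$. On the exceptional event we use $n_{\rm eff}\ge1/2$.

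Otherwise, each of the $k+1$ odd-numbered intervals contains a point $t_i$ with $U(t_i)^2\le C\mathcal E(U)/(n_2h)$. On $[0,h]$, the function $U$ is within $Ch^{s+1}\|U'\|_s$ of its Taylor polynomial of degree $k$. The points $t_i$ are at least $h/(2k+1)$ apart, so Lagrange interpolation gives
$$1=U(0)^2\le C\sum_iU(t_i)^2+Ch^{2s+2}\|U'\|_s^2\le Cn_2^{-\nu}\mathcal E(U).$$
Thus $E(1/n_{\rm eff})\le Cn_2^{-\nu}$.

For the third term, let $h=\sqrt\tau>0$. Except with probability $C/(n_2h)$, the interval $[0,h]$ contains at least $cn_2h$ backward times. One of them, $a$, then has $U(a)^2\le C\mathcal E(U)/(n_2h)$. Since $\int(1+K)U'^2\le\mathcal E(U)$,
$$1\le2U(a)^2+2\Big(\int_0^aU'\Big)^2\le C\Big\{\frac1{n_2h}+\int_0^h\frac{dt}{1+K(t)}\Big\}\mathcal E(U).$$
Now $K(t)$ is $n_11(t\le\tau)$ plus a binomial variable with $n_2$ trials and success probability at least $\min(t,\tau)/C_f$. By (14), $E\{1+K(t)\}^{-1}$ is at most $C/(1+n_1+n_2t)$ for $t\le\tau$, and at most $C/(n_2\tau)$ for $t>\tau$. Integrating gives $E(1/n_{\rm eff})\le C(\tau^{-1/2}+\ell)/n_2$. ∎

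### Proof of Corollary 1: lower bound

All models in the proof of Theorem 1(3), including (15), have marginal survival function $e^{-Lt/2}$. Under stationary incidence they therefore share the density $f(t)\propto e^{-Lt/2}$. That proof then applies to any fixed $U$, with $E\,\mathcal E(U)$ in place of $\mathcal E(U)$. It remains to find $U$ with $U(0)=1$ and $E\,\mathcal E(U)\le Cn_*$. We use $EK(t)\le n_11(t\le\tau)+C_fn_2\min(t,\tau)$.

First let $U(t)=\varphi(t/h)$, where $\varphi$ is smooth, $\varphi(0)=1$ and $\varphi=0$ on $[1,\infty)$. With $h=\max(\sqrt\tau,n_2^{-1/(2s+3)})$,
$$E\,\mathcal E(U)\le C\Big(n_1+n_2h+\frac{n_1\tau+n_2\tau h}{h^2}+h^{-2s-2}\Big)\le C(n_1+n_2^\nu+n_2\sqrt\tau).\tag{16}$$

Next we find $U$ with
$$E\,\mathcal E(U)\le C(n_1+n_2^\nu+n_2/\ell).\tag{17}$$
If $\ell<1$, take $U\equiv1$. Otherwise put $\epsilon=e^{-\ell/(2s+3)}$ and $D=\log(1+1/\epsilon)\ge\ell/(2s+3)$, and take
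$$U(t)=D^{-1}\log\frac{1+\epsilon}{t+\epsilon}.$$
Since $0\le U(t)\le D^{-1}\log(1/t)$,
$$E\,\mathcal E(U)\le n_1+CD^{-2}\big(n_2+n_1/\epsilon+n_2D+\epsilon^{-2s-2}\big).$$
Here $n_1/\epsilon\le n_1e^\ell\le n_1+n_2$ and $\epsilon^{-2s-2}=e^{\nu\ell}\le(2n_2)^\nu$, which proves (17).

The smaller of the bounds (16) and (17) is at most $Cn_*$, because $\min(\sqrt\tau,1/\ell)\le2/(\tau^{-1/2}+\ell)$. ∎

## Appendix 3

From now on, constants may depend on the true model. For a function $k(t,x)$ we write $k^\circ(t,x)=k(t,x)-G_tk(t,\cdot)$. We drop the subscript $j$ for a generic case. For pairs $\psi=(\psi_0,\psi_1)$ of centred functions of one control and one case, define
$$\langle\psi,\tilde\psi\rangle=\rho F_0(\psi_0\tilde\psi_0)+E(\psi_1\tilde\psi_1).$$

### Proof of Theorem 2: the information

Consider the path $dF_{0,\epsilon}\propto(1+\epsilon b)\,dF_0$, $\beta_\epsilon=\beta+\epsilon v$ and $\lambda_\epsilon=(1+\epsilon u)\lambda$. By (2), its derivative at zero satisfies
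$$\partial_\epsilon G_{t,\epsilon}k=G_t\{k^\circ V(t,\cdot)\}.\tag{18}$$
The path is differentiable in quadratic mean, with score
$$\zeta(v,b,u)=\Big(b-F_0b,\ \ V^\circ(A,X)+\int u(t,X)\,dM(t)\Big).\tag{19}$$
The two parts of the case score are orthogonal, so $\|\zeta(v,b,u)\|^2$ is the expression in brackets in (9). Scores for $Q$ are functions of the design and are orthogonal to (19).

The score is linear in $(v,b,u)$. Minimizing over $(b,u)$ therefore leaves the squared norm of $v'\zeta^*$, where $\zeta^*$ is the efficient score. This proves (9). When $\mathcal I$ is nonsingular, the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2) shows that the limit law of any regular estimator is $N(0,\mathcal I^{-1})$ convolved with another law. ∎

### Proof of Theorem 2 Results (1), (2) and (3)

Write $V_t=V(t,\cdot)$. Dropping nonnegative terms in (9) shows that $\mathcal I\ge\mathcal J(\pi)$.

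(1) Fix $b$ and $\epsilon>0$. Let $\phi$ be the probability density on $[0,\epsilon]$ proportional to $1/(y+\delta)$. Then
$$\int y\phi^2\le\Big\{\int_0^\epsilon(y+\delta)^{-1}\Big\}^{-1}\le\epsilon$$
for small $\delta>0$. Take $u=\phi(t)V_0(x)/\lambda(t\mid x)$. Then $V_t=V_0(1-\int_0^t\phi)$, which vanishes for $t\ge\epsilon$. The bracket in (9) is at most
$$\rho\operatorname{var}_{F_0}(b)+\pi\operatorname{var}_{F_1}(V_0)+C\{Q(0<A<\epsilon)+\epsilon\}.$$
Let $\epsilon\to0$ and minimize over $b$. Under known stationarity, the prevalent backward times contribute the further score $G_AV_A$, centred. Its variance is at most $CQ(0<A<\epsilon)$, so the conclusion is unchanged.

(2) The ratios $dG_t/dF_1$ are bounded above and below. For $a\le\epsilon$, the Cauchy–Schwarz inequality gives
$$F_1(V_a-V_0)^2\le C\int_0^\epsilon\frac{dt}{y(t)}\int yG_t(u^2\lambda)\,dt.$$
Hence $\operatorname{var}_{F_1}(V_0)\le C\{\operatorname{var}_{G_a}(V_a)+\int yG_t(u^2\lambda)\,dt\}$. Integrating over $0<a\le\epsilon$ with respect to $Q$ shows that $\mathcal I\ge\mathcal J(\pi')$ for some $\pi'>\pi$.

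Suppose that $v'\mathcal J(\pi')v=v'\mathcal J(\pi)v$ for some $v\ne0$. A minimizing sequence for $\pi'$ then has $\operatorname{var}_{F_1}(v'X+b)\to0$, so the common value is $\rho\operatorname{var}_{F_0}(v'X)$. But $b=-(1-\delta)v'x$ gives a smaller value for small $\delta>0$, a contradiction.

(3) Here $G_t=F_1$ and $\partial_tV^\circ=-u^\circ\lambda$. The last two terms of (9) are at least
$$\int\Big\{EV^\circ(A,x)^2+\int\frac{y(t)\{\partial_tV^\circ(t,x)\}^2}{\lambda(t)}\,dt\Big\}dF_1(x)\ge\kappa\operatorname{var}_{F_1}(V_0).$$
Equality is approached by taking $u=-\varphi'(t)V^\circ(0,x)/\lambda(t)$, with $\varphi$ nearly optimal in (10). The choice $\varphi\equiv1$ gives $\kappa\le1$. ∎

### Proof of Proposition 1

(1) Put $h=(\tau/\lambda_0)^{1/2}$ and $f_*=(1-\pi)f(0)$. For $t\le\tau$ we have $y(t)\ge\pi e^{-\lambda_0}$. For $t>\tau$,
$$y(t)=(1-\pi)\int_{t-\tau}^tf(a)e^{-\lambda_0(t-a)}da.$$
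This is at most $C\tau$, and equals $f_*\tau\{1+o(1)\}$ as $t,\tau\to0$. The choice $\varphi(t)=\exp\{-(t-\tau)_+/h\}$ gives $E\varphi(A)^2=\pi+f_*h/2+o(h)$ and $\int y\varphi'^2/\lambda_0=f_*h/2+o(h)$. This proves the upper bound.

For the lower bound, we need only consider $\varphi$ for which the criterion in (10) is $\pi+O(h)$. Then $\{1-\varphi(\tau)\}^2\le\tau\int_0^\tau\varphi'^2\to0$. Given $\epsilon>0$, choose $\delta>0$ with $f\ge(1-\epsilon)f(0)$ on $[0,\delta]$. Some $t_1\in[\delta/2,\delta]$ has $\varphi(t_1)^2=O(h/\delta)$. The interval $[\tau,t_1]$ contributes at least
$$(1-\epsilon)e^{-\lambda_0\tau}f_*\int_\tau^{t_1}(\varphi^2+h^2\varphi'^2)\ge(1-\epsilon)e^{-\lambda_0\tau}f_*h\{\varphi(\tau)^2-\varphi(t_1)^2\}.$$
Let $\tau\to0$ and then $\epsilon\to0$.

(2) Uniformly in $a$, $G_a\{1\}=\eta e^{La}\{1+O(\eta)\}$. Take $v=1$. The choice $b=u=0$ gives $\mathcal I\le\eta Ee^{LA}\{1+o(1)\}$.

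Conversely, suppose the bracket in (9) is $O(\eta)$. Its first term gives $b(1)-b(0)=O(\sqrt\eta)$. Since $y$ is bounded below uniformly in $\eta$, its last term gives $\int u(t,0)^2L\,dt=O(\eta)$ and $\int u(t,1)^2\eta\,dt=O(1)$. By the Cauchy–Schwarz inequality, $V(a,1)-V(a,0)=1+O(\sqrt\eta)$ uniformly in $a$. The middle term is therefore $\eta Ee^{LA}\{1+o(1)\}$. The same argument with $A\equiv0$ gives $\mathcal J(1)=\eta\{1+o(1)\}$. ∎

## Appendix 4

Assume the conditions of Theorem 3. Since $y(t)\le Q(A<t)$, we have $\pi>0$. Hence $\mathcal I\ge\mathcal J(\pi)$ is positive definite, and $\tilde\beta-\beta=O_p(n^{-1/2})$.

For a pair $(q,z)$, let
$$\chi(t,x)=E\{q(A,x)1(A\ge t)\}+\int_t^1z(t',x)\,dt',$$
and define $\psi=\psi(q,z)$ by
$$\psi_0=-\frac1\rho\frac{dF_1}{dF_0}(X)\,\chi^\circ(0,X),\qquad\psi_1=q^\circ(A,X)+\int\frac{\chi^\circ}{y}\,dM+\int\frac{R_j}{y}\,(z+\chi^\circ\lambda^\circ)^\circ\,dt.\tag{20}$$
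The integrands are evaluated at $(t,X)$, and $R_j$ is the at-risk indicator of the case in question. We show that $\psi$ is the influence function of (11), and that these functions span the efficient score.

### Linearization of the estimating functions

**Lemma 2.** *Uniformly over $|q|,|z|\le1$, and for large $n$,*
$$\Big\|g(\beta)-\frac1n\Big(\sum_{\rm controls}\psi_0+\sum_{\rm cases}\psi_1\Big)\Big\|_{L_2}\le\frac Cn.$$

*Proof.* Apply (3) to $q(A_j,\cdot)$ at $a=A_j$, and to $z(t,\cdot)$ at $a=t$. By Fubini's theorem,
$$F_1\chi_n(0,\cdot)=\frac1n\sum_jG_{A_j}q(A_j,\cdot)+\int G_tz\,dt+\int\gamma_t(\chi_n)\,dt.\tag{21}$$
Together with (4), this gives
$$\begin{aligned}g(\beta)={}&\frac1n\sum_jq^\circ(A_j,X_j)+\int(\bar z-G_tz)\,dt+\int\{\hat\gamma_t(\chi_n)-\gamma_t(\chi_n)\}\,dt\\&+\sum_j\int e_j(t;\chi_n)\,dM_j-(\hat F_\beta-F_1)\chi_n(0,\cdot).\end{aligned}$$
The first term is already linear. For the others we use three facts, each uniform in $(t,x)$:

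- $\|\chi_n(t,x)-\chi(t,x)\|_{L_4}\le Cn^{-1/2}$ and $\|R(t)-ny(t)\|_{L_4}\le Cn^{1/2}$.
- $R(t)\ge ny(t)/2$ outside an event of probability $e^{-cn}$. At each $t$ this event can be ignored, because all integrands are $O(n)$. Off it, $|1/R-1/(ny)|\le C|R-ny|/n^2$.
- Given the design and the risk set at $t$, the function $\chi_n$ is fixed and the covariates at risk are independent draws from $G_t$.

In the second term, $\bar z-G_tz=R^{-1}\sum_jR_jz^\circ(t,X_j)$. The sum has conditional second moment at most $CR$. Replacing $1/R$ by $1/(ny)$ thus costs $C/n$ in $L_2$.

In the third term, the Hoeffding decomposition of a sample covariance shows that the integrand equals $R^{-1}\sum_jR_j(\chi_n^\circ\lambda^\circ)^\circ(t,X_j)$ plus a remainder of conditional $L_2$-norm at most $C/R$. Replace $1/R$ as before. Replacing $\chi_n$ by $\chi$ then costs $Cn^{-1/2}\{G_t(\chi_n-\chi)^2\}^{1/2}$ in conditional $L_2$-norm, and hence $C/n$ in $L_2$. For both terms, Minkowski's inequality carries these bounds through the integral over $t$.

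In the fourth term,
$$e_j(t;\chi_n)-\frac{\chi^\circ(t,X_j)}{ny}=\frac{(\chi_n-\chi)(t,X_j)-(\bar\chi_n-G_t\chi)}{R-1}+\chi^\circ(t,X_j)\Big(\frac1{R-1}-\frac1{ny}\Big).$$
By the three facts, the sum of squares of these differences over the risk set has expectation at most $C/n^2$. The martingale isometry gives an $L_2$ error of $C/n$.

The last term is minus the ratio of the control averages of $(dF_1/dF_0)\chi_n^\circ(0,\cdot)$ and $dF_1/dF_0$. The numerator is $O(n^{-1/2})$ in $L_4$. The denominator is bounded away from zero and is $1+O(n^{-1/2})$ in $L_4$. Replacing the denominator by one, $\chi_n$ by $\chi$, and $n_0$ by $\rho n$ each costs at most $C/n$. Collecting the linear terms gives (20). ∎

### The efficient score lies in their span

**Lemma 3.** *For bounded $(q,z)$, $\langle\psi(q,z),\zeta^*\rangle=\operatorname{cov}_{F_1}\{\chi(0,X),X\}$. Each coordinate of $\zeta^*$ is a limit of functions $\psi(q,z)$ with polynomial $q$ and $z$.*

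*Proof.* Taking expectations in (21) gives
$$F_1\chi(0,\cdot)=E\,G_Aq(A,\cdot)+\int G_tz\,dt+\int\gamma_t(\chi)\,dt.$$
This holds at every point of the path in Appendix 3, along which $Q$, and hence $\chi$, is fixed. Differentiating by (18),
$$\operatorname{cov}_{F_1}\{\chi(0,X),v'X+b\}=E\,G_A(q^\circ V_A)+\int G_t(\chi^\circ u\lambda)\,dt+\int G_t\{(z+\chi^\circ\lambda^\circ)^\circ V_t\}\,dt.\tag{22}$$

Let $\zeta_1$ be the case score in (19), and let $k$ be bounded with $G_tk=0$. Differentiating $E_\epsilon\{R_j(t)k(X)\}=y_\epsilon(t)G_{t,\epsilon}k$ gives $E\{R_j(t)k(X)\zeta_1\}=y(t)G_t(kV_t)$. This and the martingale isometry show that the right side of (22) is $E(\psi_1\zeta_1)$. The controls contribute $-\operatorname{cov}_{F_1}\{\chi(0,X),b\}$ to the inner product. Hence
$$\langle\psi,\zeta(v,b,u)\rangle=\operatorname{cov}_{F_1}\{\chi(0,X),v'X\}.$$
Thus $\psi$ is orthogonal to all nuisance scores, and the first claim follows.

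For the second claim, consider the square-integrable pairs
$$\Big(h_0(X),\ \ q(A,X)+\int h_1(t,X)\,dM\Big)\quad\text{with }F_0h_0=0\text{ and }q=q^\circ.$$
By the isometry they form a closed subspace, and it contains all the scores (19). Each coordinate of $\zeta^*$ therefore has this form. Fix one, put $\omega(t,x)=(dG_t/dF_1)(x)$, and define
$$\chi^*(t,x)=E\{q(A,x)\omega(A,x)1(A\ge t)\}/\omega(t,x).$$
Then $G_t\chi^*=0$, because $q=q^\circ$. Orthogonality to the scores $\zeta(0,b,0)$ gives
$$\rho h_0\,dF_0=-\chi^*(0,\cdot)\,dF_1.$$
Orthogonality to the scores $\zeta(0,0,u)$ gives $\int G_t\{(yh_1-\chi^*)u\lambda\}\,dt=0$ for all bounded $u$. Thus $h_1=\chi^*/y$ almost everywhere on $\{\lambda>0\}$.

Since $\partial_t\log\omega=-\lambda^\circ$, we have, for $t\le a$,
$$\frac{\omega(a,x)}{\omega(t,x)}=1-\int_t^a\lambda^\circ(t',x)\frac{\omega(a,x)}{\omega(t',x)}\,dt'.$$
By Fubini's theorem, $\chi^*$ is therefore the function $\chi$ associated with the pair $(q,z)$, where $z=-\chi^*\lambda^\circ$. For this pair the last integral in (20) vanishes, and $\psi(q,z)$ is exactly the chosen coordinate of $\zeta^*$.

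Finally, $\lambda$, $1/y$, $\omega$, $1/\omega$ and $dF_1/dF_0$ are bounded, and
$$\sup_t\|\chi(t,\cdot)\|_{L_2(F_1)}\le\|q\|_{L_2(Q\times F_1)}+\|z\|_{L_2(dt\times F_1)}.$$
So $(q,z)\mapsto\psi$ is continuous in these two norms. Polynomials are dense in both spaces, which proves the second claim. ∎

### Proof of Theorem 3

Let $\Psi_n$ stack the first $p_n$ functions (20). Put $\Sigma_n=\langle\Psi_n,\Psi_n'\rangle$, $\Gamma_n=\langle\Psi_n,\zeta^{*\prime}\rangle$ and
$$H_n=(\Sigma_n+\mathrm{Id}/\log n)^{-1}\Gamma_n.$$
Column $i$ of $H_n$ minimizes $\|h'\Psi_n-\zeta_i^*\|^2+|h|^2/\log n$ over vectors $h$. By Lemma 3 this minimum tends to zero. Hence
$$H_n'\Psi_n\to\zeta^*\quad\text{and}\quad H_n'\Gamma_n\to\mathcal I.\tag{23}$$

The rows of $\hat\Gamma$ are $\operatorname{cov}_{\hat F_{\tilde\beta}}\{\chi_n(0,X),X\}$. By Lemma 3, $\|\hat\Gamma-\Gamma_n\|=O_p(p_n^{1/2}n^{-1/2})$.

Next apply Lemma 2 within blocks. The vectors $\sqrt m\,\mathbf g^{(i)}(\beta)$ are independent. Each coordinate is a normalized sum of bounded centred variables, plus an $L_2$ error of order $m^{-1/2}$. The normalized sums have bounded fourth moments, and their covariances are within $O(1/m)$ of the entries of $\Sigma_n$. Replacing $\beta$ by $\tilde\beta$ changes each coordinate by at most $C\sqrt m\,|\tilde\beta-\beta|=O_p(n^{-1/4})$. It follows that $\|\hat\Sigma-\Sigma_n\|=O_p(p_nn^{-1/4})$.

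Both regularized inverses have norm at most $\log n$, and $\|\Gamma_n\|\le Cp_n^{1/2}$. Therefore
$$\|\hat W\hat\Gamma-H_n\|=O_p(n^{-1/4}\log^4n),\qquad\|H_n\|=O(\log^2n).$$
With (23), this gives $\hat{\mathcal I}\to\mathcal I$ in probability.

The second derivatives of each coordinate of $\mathbf g$ are uniformly bounded, so
$$\mathbf g(\tilde\beta)=\mathbf g(\beta)-\hat\Gamma(\tilde\beta-\beta)+O_p(p_n^{1/2}/n).$$
Substitute this in (12), and use $\sqrt n\,|\mathbf g(\beta)|=O_p(p_n^{1/2})$, Lemma 2 and (23). We obtain
$$\sqrt n(\hat\beta_{\rm eff}-\beta)=\hat{\mathcal I}^{-1}H_n'\sqrt n\,\mathbf g(\beta)+o_p(1)=\mathcal I^{-1}\frac1{\sqrt n}\Big(\sum_{\rm controls}\zeta_0^*+\sum_{\rm cases}\zeta_1^*\Big)+o_p(1).$$
The central limit theorem gives the limit $N(0,\mathcal I^{-1})$. The influence function is the efficient one, so regularity follows from Le Cam's third lemma. ∎
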